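\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\te}{\tilde\eta}

\title[Curvature normals of constant length]{The classification of submanifolds of space forms with curvature normals of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the submanifolds of space forms whose curvature normals, taken with respect to the flat part of the normal bundle, have constant length. In Euclidean space, Casta\~neda-Montoya, Lobos and Olmos obtained necessary conditions near regular points, together with a partial converse. For the locally irreducible ones with non-parallel curvature normals we give an explicit parametrization that is necessary and sufficient and holds near every point. It settles their question on admissible curves: some occur and some do not. In hyperbolic space the classification holds on an open dense subset and includes families with no Euclidean counterpart. Irreducible isoparametric submanifolds of higher rank generate such a family exactly when their type is $A_l$, $D_l$, $E_6$ or $E_7$. We also describe the complete examples in hyperbolic space, and those whose curvature normals have constant inner products.
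\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the submanifolds of a space form whose curvature normals, taken with respect to the flat part $\nu_0M$ of the normal bundle, have constant length.

Di Scala and Olmos \cite{DO} used this condition to extend the rank theorem of \cite{O} beyond homogeneous submanifolds. For irreducible and full Euclidean submanifolds of rank at least two, they showed that completeness forces constant principal curvatures, and that there are local examples without this property.

The closest work to ours is that of Casta\~neda-Montoya, Lobos and Olmos \cite{CLO}. They proved that, near a regular point, a Euclidean example without constant principal curvatures is a union of parallel manifolds of a \emph{generating hypersurface}. The factors of this hypersurface are spherical submanifolds of rank one or \emph{admissible} curves. They proved a converse for curves of constant curvature and asked whether it holds for all admissible curves. We obtain conditions that are necessary and sufficient, remove the restriction to regular points, answer this question, and treat hyperbolic space.

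Throughout, $M$ lies either in $\E=\R^m$, which includes the case of a sphere, or in the hyperboloid $\Hy^m$ of curvature $-1$ in Lorentz space $\E=\mathbb L^{m+1}$. Normal bundles and curvature normals are taken in $\E$. As in \cite{CLO}, we always assume that the \emph{rank}, that is, the dimension of the space of germs of parallel normal fields, is the same at all points. The number $g$ of curvature normals is allowed to vary. The curvature normals are called \emph{parallel} if the shape operator of every local parallel normal field has constant eigenvalues. That case is well understood (see Theorem~\ref{thm:known}).

\medskip

Our first two results concern Euclidean space.

\begin{definition}
Let $a>0$. Let $L$ be a full Euclidean submanifold, contained in a sphere centred at the origin, which is a curve or has rank one. Let $\te$ be its only curvature normal and $\xi$ a parallel normal field. We call $(L,\xi)$ an \emph{$a$-pair} if
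\[
|\te|^2=a^2+\ip{\te}{\xi}^2 .
\]
\end{definition}

\begin{theorem}\label{thm:E}
Let $M^n\subset\R^m$, $n\ge2$, be connected and locally irreducible, with curvature normals of constant length that are not parallel. Then every point of $M$ has a neighborhood congruent to the image of a map
\begin{equation}\label{eq:model}
(q_1,\dots,q_s,t)\longmapsto
\Big(\big(\cos(a_it)\,q_i+\tfrac{\sin(a_it)}{a_i}\,\xi_i(q_i)\big)_{i=1}^s,\ \delta(t)\Big),
\qquad q_i\in N_i .
\end{equation}
Here $s\geq1$, each $(N_i,\xi_i)$ is an $a_i$-pair, and $\delta$ is a curve in $\R^d$ such that the $t$-curves have unit speed and constant curvature $\kappa>\max a_i$.

Conversely, near $t=0$ every such map defines a locally irreducible submanifold with exactly $s+1$ curvature normals. They have lengths $a_1,\dots,a_s,\kappa$ and are not parallel.
\end{theorem}

The generating hypersurfaces of \cite{CLO} are the sets $t=\mathrm{const}$. The question of which products occur is therefore the question of when $\delta$ exists.

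\begin{theorem}\label{thm:gen}
Let $(N_i,\xi_i)$ be $a_i$-pairs, $i=1,\dots,s$.
\begin{enumerate}
\item If $\sum|\xi_i|^2<1$, a curve $\delta$ as in Theorem~\ref{thm:E} exists, with $d=2$.
\item If $\sum|\xi_i|^2>1$, there is no such curve.
\item In a submanifold \eqref{eq:model}, the generating hypersurfaces whose pairs satisfy $\sum|\xi_i|^2=1$ are isolated.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:delta} also decides the case of equality. The question of \cite{CLO} has a negative answer: some admissible curves are not a factor of any generating hypersurface. Others, of non-constant curvature, are generating hypersurfaces although the product of two copies is not (Section~\ref{sec:curves}).

\medskip

In hyperbolic space a single parameter $t$ is not enough.

\begin{definition}
Let $N$ be a simply connected submanifold with curvature normals $\te_i$, and let $V$ be its space of parallel normal fields. Let $\gamma_1,\dots,\gamma_r$, $r\ge0$, be curves in $V$ with $\gamma_k(0)=0$ and $\ip{\gamma_k'(t_k)}{\gamma_l'(t_l)}=\delta_{kl}$. For $q\in N$ and $t=(t_1,\dots,t_r)$ put
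\[
F(q,t)=q+\sum_k\gamma_k(t_k)_q,\qquad
\rho_i(q,t)=1-\sum_k\ip{\te_i(q)}{\gamma_k(t_k)} .
\]
The map $F$, on a connected neighborhood of $N\times\{0\}$ where all $\rho_i$ are positive, is called a \emph{tube} over $N$. In the hyperbolic case we require that it take values in $\Hy^m$.
\end{definition}

\begin{theorem}\label{thm:all}
A connected submanifold of $\R^m$ or $\Hy^m$ has curvature normals of constant length if and only if an open dense subset of it is a union of tubes with the following properties.
\begin{enumerate}
\item $N$ has a constant number of curvature normals, and is a product of curves and of a submanifold with parallel curvature normals. Either kind of factor may be absent.
\item Each $\ip{\gamma_k''}{\gamma_k''}$ is constant.
\item For each $i$, the function $b_i=\ip{\te_i}{\te_i}-\sum_k\ip{\te_i}{\gamma_k'(0)}^2$ is constant on $N$, and one of the following holds:
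\begin{enumerate}[(a)]
\item $\rho_i\equiv1$;
\item $b_i\ne0$, $\rho_i$ involves only one of the variables $t_k$, and $\partial_k^2\rho_i=-b_i\rho_i$;
\item $b_i=0$, and $\rho_i$ is a non-constant affine function of $t$.
\end{enumerate}
\end{enumerate}
In Euclidean space, type \textup{(c)} can be omitted.
\end{theorem}

The proof produces canonical tubes, whose bases $N$ we call \emph{generating submanifolds}. Extending the terminology of \cite{CLO}, we call an index of type (b) or (c) \emph{coupled}. Type (c) allows factors of higher rank, which Theorem~\ref{thm:E} excludes in Euclidean space.

\begin{theorem}\label{thm:ADE}
Let $M\subset\Hy^m$ have curvature normals of constant length. Let $L$ be a locally irreducible factor of a generating submanifold, with at least two curvature normals, one of which is coupled. Then $L$ lies in a round sphere and has constant principal curvatures. Moreover, in its Euclidean affine span it has a parallel normal field $\omega\neq0$ such that
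\begin{equation}\label{eq:min}
\ip{\te_i}{\omega}\in\{0,-|\te_i|\}\quad\text{for every curvature normal $\te_i$ of $L$.}
\end{equation}

Conversely, let $L$ be a full irreducible Euclidean submanifold with constant principal curvatures and rank at least two, and let $\omega\ne0$ satisfy \eqref{eq:min}. Then, for all large $\tau$, the parallel manifold $L_{\tau\omega}$ is locally a generating hypersurface of a locally irreducible submanifold of a hyperbolic space with curvature normals of constant length.

If such an $L$ is isoparametric, a field $\omega$ exists if and only if the Coxeter group of $L$ has type $A_l$, $D_l$, $E_6$ or $E_7$.
\end{theorem}

The last two results are the hyperbolic counterparts of the theorem of \cite{DO} and of \cite[Theorem~1.3 and Corollary~1.4]{CLO}.

\begin{theorem}\label{thm:complete}
Let $M^n\subset\Hy^m$, $n\ge2$, be complete, connected and locally irreducible, with curvature normals of constant length that are not parallel. Then $g=2$ everywhere, and the universal cover of $M$ is a tube defined on $N\times\R$. Here $N$ is complete and has a single curvature normal $\te$, with $\ip\te\te\le0$, and conditions \textup{(2)} and \textup{(3b)} of Theorem~\ref{thm:all} hold with $-1<b<0$. Conversely, every such tube is complete.
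\end{theorem}

\begin{theorem}\label{thm:inner}
Let $M^n\subset\Hy^m$, $n\ge2$, be connected and locally irreducible. Assume that its curvature normals have constant inner products and are not parallel on any open set. Then they can be labelled $\eta_0,\dots,\eta_r$ so that the eigendistributions $E_1,\dots,E_r$ are one-dimensional and autoparallel, and
\[
\ip{\eta_i}{\eta_j}=b:=\ip{\eta_0}{\eta_0}\qquad(i\ne j).
\]
If $b\neq0$ then $g=2$, whereas every $g\ge2$ occurs with $b=0$. If the normal bundle is flat, $M$ has constant sectional curvature $b$.
\end{theorem}

Let us indicate where the ideas come from. The description by parallel manifolds is taken from \cite{O,DO,CLO}, and our tubes are partial tubes in the sense of \cite{CW,To}. The differential equation for $\rho_i$ when $r=1$, and its use against collinear curvature normals, are due to \cite{CLO}. Those authors work with a longest non-parallel curvature normal. We consider instead all pairs $i\to j$ such that $\eta_i$ varies along $E_j$, and show that there are no chains $i\to j\to l$. This works in both signatures. Non-regular points are then reached through a tensor identity (Lemma~\ref{lem:global}). The isoparametric rank theorem is needed only for Theorem~\ref{thm:ADE}.

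Section~\ref{sec:prel} collects the facts we need on eigendistributions and tubes. Section~\ref{sec:structure} gives the local structure, and Section~\ref{sec:inner} deals with inner products. The theorems are proved in Section~\ref{sec:proofs}, apart from the constructions of Section~\ref{sec:ex}.

\section{Preliminaries and basic facts}\label{sec:prel}

Submanifolds are smooth and immersed. We write $A$ for the shape operator, $\alpha$ for the second fundamental form and $\alpha_0$ for its component in $\nu_0M$. By the Ricci equation, $A_\xi$ commutes with all shape operators if $\xi\in\nu_0M$. Hence, at each point, $TM=E_1\oplus\dots\oplus E_g$ with
\[
\alpha(E_i,E_j)=0\quad(i\ne j),\qquad \alpha_0(Y,Y')=\ip Y{Y'}\eta_i\quad(Y,Y'\in E_i),
\]
where the curvature normals $\eta_i$ are distinct. Counted with multiplicity, they depend continuously on the point. Both $E_i$ and $\eta_i$ are smooth on the open dense set where $g$ is locally constant, and also near any point where $\dim E_i=1$.

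The numbers $b_i=\ip{\eta_i}{\eta_i}$ are the eigenvalues of the smooth tensor $B=\sum_a\ip{\xi_a}{\xi_a}A_{\xi_a}^2$, where $(\xi_a)$ is an orthonormal frame of $\nu_0M$. \emph{Constant length} means that these eigenvalues are constant.

In the hyperbolic case the position field $P$ is a parallel normal field with $\ip{\eta_i}P=-1$. The curvature normal in $\Hy^m$ is $\eta_i-P$, and its squared length is $b_i+1$. In both ambient spaces, therefore,
\begin{equation}\label{eq:pos}
\ip{\eta_i-\eta_j}{\eta_i-\eta_j}>0\qquad(i\neq j).
\end{equation}
In particular, three collinear curvature normals cannot all satisfy one equation of the form $\ip xx=\ip xv+c$.

We call $M$ \emph{reducible} if $TM$ is the orthogonal sum of two non-zero parallel distributions that are invariant under all shape operators. It is \emph{locally irreducible} if no open subset is reducible. By the theorems of Moore and Molzan (see \cite{Mo} and \cite[Section~3.1]{To}), a reducible submanifold is locally a product, either for an orthogonal splitting of $\E$ or inside a horosphere. In both cases \emph{curvature normals of different factors are orthogonal}. Indeed, in a horosphere they have the form $\zeta+\eta'$ and $\zeta+\eta''$, where $\zeta$ is null and $\zeta,\eta',\eta''$ are mutually orthogonal.

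\subsection{The Codazzi equation}
In this subsection $g$ is constant. For sections $Y$ of $E_i$ and $Y'$ of $E_j$, and any $Z$,
\[
(\nabla_Z\alpha_0)(Y,Y')=\ip Y{Y'}\nabla^\perp_Z\eta_i+\ip{\nabla_ZY}{Y'}(\eta_i-\eta_j).
\]
The total symmetry of $\nabla\alpha_0$ has the following standard consequences.
\begin{enumerate}
\item[(C1)] If $\dim E_i\ge2$, then $\eta_i$ is parallel along $E_i$.
\item[(C2)] There is a section $H_i$ of $E_i^\perp$ such that, for $Y,Y'\in E_i$ and $Z\in E_j$, $j\ne i$,
\[
\ip{\nabla_YY'}Z=\ip Y{Y'}\ip{H_i}Z,\qquad
\nabla^\perp_Z\eta_i=\ip{H_i}Z(\eta_i-\eta_j).
\]
\item[(C3)] Call three distinct indices $i,j,l$ \emph{linked} at a point if $\nabla\alpha_0$ does not vanish on $E_i\times E_j\times E_l$. Equivalently, $\ip{\nabla_ZY}{Y'}\neq0$ for some $Y\in E_i$, $Y'\in E_j$, $Z\in E_l$. In that case $\eta_i,\eta_j,\eta_l$ are collinear.
\end{enumerate}

\begin{lemma}\label{lem:split}
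Divide the indices into two non-empty classes. Assume that no linked triple meets both classes, and that $H_i\perp E_j$ whenever $i$ and $j$ are in different classes. Then the sum of the $E_i$ in either class is parallel, and $M$ is reducible.
\end{lemma}

\begin{proof}
By (C2) and (C3), $\ip{\nabla_ZY}{Y'}=0$ for all $Z$ when $Y$ and $Y'$ belong to different classes.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemmas~2.4 and 2.5]{CLO}}]\label{lem:grad}
Let $E_k$ be spanned by a unit field $X$. Assume that $H_k=0$ and that $\nabla^\perp\eta_k$ vanishes nowhere. Then $X$ is locally a gradient, and $\nabla_YX=-\ip{H_i}XY$ for $Y\in E_i$, $i\ne k$. In particular, $k$ belongs to no linked triple.
\end{lemma}

\begin{proof}
In a parallel frame of $\nu_0M$ we have $E_k^\perp=\ker d\eta_k$ by (C2), so $E_k^\perp$ is integrable. Since also $\nabla_XX=0$, the tensor $\nabla X$ is symmetric. Let $Y\in E_i$ and $Z\in E_l$, with $i,k,l$ distinct. The Codazzi equation gives
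\[
\ip{\nabla_YX}Z(\eta_k-\eta_l)=\ip{\nabla_ZX}Y(\eta_k-\eta_i),
\]
so $\ip{\nabla_YX}Z=0$. The component of $\nabla_YX$ in $E_i$ is given by (C2).
\end{proof}

\subsection{Tubes}

\begin{lemma}\label{lem:tube}
A tube is an immersion, and it has constant rank if and only if $N$ does. In that case its flat part at $(q,t)$ is the orthogonal complement in $V$ of the vectors $\gamma_k'(t_k)$. Its curvature normals, possibly with repetitions, are the $\gamma_k''$ and the vectors $\eta_i$ defined by
\begin{equation}\label{eq:eta}
\rho_i\eta_i=\te_i+\sum_k(\partial_k\rho_i)\gamma_k' .
\end{equation}
Moreover,
\begin{gather}
\rho_i^2\ip{\eta_i}{\eta_i}+\sum_k(\partial_k\rho_i)^2=\ip{\te_i}{\te_i},\label{eq:energy}\\
\ip{\eta_i}{\gamma_k''}=-\frac{\partial_k^2\rho_i}{\rho_i},\qquad
\nabla^\perp_{\partial_k}\eta_i=-\frac{\partial_k\rho_i}{\rho_i}(\eta_i-\gamma_k'').\label{eq:der}
\end{gather}
\end{lemma}

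\begin{proof}
We have $\partial_kF=\gamma_k'$, and $dF(Y)=\rho_iY$ on the eigenspace of $\te_i$. So $F$ is an immersion, and its normal space is the orthogonal complement of the $\gamma_k'$ in $\nu_qN$.

Let $V_q\supset V$ be the space of germs at $q$ of parallel normal fields of $N$. A germ $\xi$ of normal field of $F$ is parallel exactly when each $\xi(\cdot,t)$ lies in $V_q$ and $t\mapsto\xi(\cdot,t)$ is a parallel normal field of the submanifold $\Gamma(t)=\sum\gamma_k(t_k)$ of $V_q$. The normal bundle of $\Gamma$ is flat, because $\partial_k\partial_l\Gamma=0$ for $k\ne l$. Thus $F$ has rank $\dim V_q-r$, and the assertions on the rank and the flat part follow.

For $v$ in the flat part, $A_v$ has the eigenvalue $\ip{\gamma_k''}v$ on $\partial_k$ and the eigenvalue $\ip{\te_i}v/\rho_i$ on the eigenspace of $\te_i$. Since $\partial_k\rho_i=-\ip{\te_i}{\gamma_k'}$, this gives \eqref{eq:eta}. The other formulas follow from \eqref{eq:eta} by taking its square, its product with $\gamma_k''$, and its derivative.
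\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma~3.1]{CLO}}]\label{lem:flow}
Let $X_1,\dots,X_r$ be orthonormal gradient fields on $M$ such that $\nabla_{X_k}X_l=0$ and $\alpha(X_k,Y)=0$ for $Y\perp X_k$. Let $N$ be a simply connected integral manifold of their orthogonal complement $\mathcal F$. Then their joint flow $F(q,t)$, $q\in N$, is a tube over $N$.
\end{lemma}

\begin{proof}
The fields commute, and their flows preserve $\mathcal F$. The ambient derivative along $X_k$ of a section of $\mathcal F$ lies in $\mathcal F$. Hence $\mathcal F_{F(q,t)}=T_qN$ as subspaces of $\E$. It follows that $F(q,t)-q$ is normal to $N$, and that its derivative in $q$ is tangent to $N$. So it is a parallel normal field. Finally, $\partial_k\partial_lF=0$ for $k\neq l$, and no $\rho_i$ vanishes because the flows are local diffeomorphisms.
\end{proof}

\subsection{Parallel curvature normals}
We quote two results for use in Theorem~\ref{thm:ADE}.

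\begin{theorem}\label{thm:known}
Let $L$ be a connected, locally irreducible submanifold of $\R^m$ or $\Hy^m$. Assume that it has a parallel normal field whose shape operator has constant eigenvalues, not all equal.
\begin{enumerate}
\item $L$ lies in a round sphere of a Euclidean affine subspace of $\E$, and has constant principal curvatures.
\item Two curvature normals of $L$ are orthogonal if the line through them contains no third one.
\end{enumerate}
\end{theorem}

Part (1) is the isoparametric rank theorem \cite[Section~4.5]{BCO}. The hyperbolic case reduces to the Euclidean one by the theorem of Olmos and Will \cite{OW}, which excludes such a field when $L$ lies in no proper totally umbilical submanifold. Part (2) is \cite[Lemma~A.2 and Remark~A.4]{CLO}.

\section{The local structure in a space form}\label{sec:structure}

In this section and the next, $M$ has curvature normals of constant length. A connected open set $U$ is called \emph{generic} if $g$ is constant on it, the $\eta_i$ are smooth fields on it, and each component of each $H_i$ in each $E_j$ vanishes either identically or nowhere. The union of the generic sets is dense. We fix a generic set $U$, and write $i\to j$ if $H_i$ has a non-zero component in $E_j$.

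\begin{lemma}\label{lem:arrow}
Assume that $i\to j$. Then:
\begin{enumerate}
\item $\ip{\eta_i}{\eta_j}=b_i<b_j$.
\item $\dim E_j=1$, and for a unit vector $X\in E_j$,
\begin{equation}\label{eq:mu}
\ip{\eta_i}{\nabla^\perp_X\eta_j}=\ip{H_i}X(b_j-b_i)\neq0 .
\end{equation}
In particular, $b_i>0$ in Euclidean space and $b_i>-1$ in hyperbolic space.
\item $H_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $\ip{\eta_i}{\eta_i}=b_i$ along $E_j$ gives $\ip{\eta_i}{\eta_i-\eta_j}=0$, by (C2). Then $b_j-b_i>0$ by \eqref{eq:pos}. Differentiating $\ip{\eta_i}{\eta_j}=b_i$ along $X\in E_j$ gives the equality in \eqref{eq:mu}. So $\eta_j$ is not parallel along $E_j$, and $\dim E_j=1$ by (C1). Also $\eta_i\ne0$ in Euclidean space and $\eta_i\neq P$ in hyperbolic space. This proves (1) and (2).

Suppose that $j\to l$. Then $b_i<b_j<b_l$ and $\ip{\eta_j}{\eta_l}=b_j$. Differentiating $\ip{\eta_i}{\eta_j}=b_i$ along a unit vector $Z\in E_l$, we get
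\[
0=\ip{H_i}Z(b_i-b_j)+\ip{H_j}Z\big(b_i-\ip{\eta_i}{\eta_l}\big).
\]
If $i\to l$, the second summand vanishes by (1) and the first does not. Hence $\ip{H_i}Z=0$, and so $\ip{\eta_i}{\eta_l}=b_i$ on $U$. Now differentiate this identity along $X$. Since $b_l>b_j$, we do not have $l\to j$, so $\nabla_X^\perp\eta_l=0$. Therefore
\[
0=\ip{H_i}X\ip{\eta_i-\eta_j}{\eta_l}=\ip{H_i}X(b_i-b_j),
\]
which is a contradiction.
\end{proof}

\subsection{Recovering $M$ from a generating submanifold}
Let $K$ be the set of indices $k$ such that $i\to k$ for some $i$. For $k\in K$, let $X_k$ be a local unit field spanning $E_k$. By Lemma~\ref{lem:arrow}, we may apply Lemma~\ref{lem:grad} to each $X_k$. Thus the $X_k$ are locally gradients, and $\nabla_{X_k}X_l=0$. A \emph{generating submanifold} is a simply connected local integral manifold $N$ of $\bigoplus_{i\notin K}E_i$.

\begin{proposition}\label{prop:structure}
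Near each point of $U$, $M$ is a tube over the generating submanifold $N$ through that point, with $r=|K|$. The curvature normals of $N$ are
\begin{equation}\label{eq:tilde}
\te_i=\eta_i+H_i\qquad(i\notin K),
\end{equation}
and its eigendistributions $E_i|_N$ are autoparallel. Conditions \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:all} hold, and $i$ is coupled if and only if $H_i\ne0$. Condition \textup{(1)} holds locally on an open dense subset of $N$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:flow} and~\ref{lem:tube}, $M$ is locally a tube over $N$, and $\nu_0N$ is spanned by $\nu_0M|_N$ and the $X_k$. Every $H_i$ lies in the span of the $X_k$. Together with Lemma~\ref{lem:grad}, this gives \eqref{eq:tilde} and shows that $E_i$ is autoparallel in $N$. Condition (2) holds because $\gamma_k''=\eta_k$.

At $t=0$, formula \eqref{eq:energy} identifies the function $b_i$ of condition (3) with the constant $\ip{\eta_i}{\eta_i}$. Differentiating \eqref{eq:energy} gives
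\[
\partial_k\rho_i\,(\partial_k^2\rho_i+b_i\rho_i)=0 .
\]
By \eqref{eq:der} and (C2), $\partial_k\rho_i=-\rho_i\ip{H_i}{X_k}$. This vanishes nowhere if $i\to k$, and identically otherwise. So $\partial_k^2\rho_i=-b_i\rho_i$ whenever $i\to k$. If also $i\to l$ with $l\neq k$, differentiation in $t_l$ gives $b_i=0$. This proves condition (3).

Finally, apply (C1) and (C2) to $N$. Where $\nabla^\perp\te_i\ne0$, we have $\dim E_i=1$, and Lemma~\ref{lem:grad} shows that $E_i$ is parallel in $N$. On an open dense subset of $N$, each $\nabla^\perp\te_i$ is locally either zero or nowhere zero. There condition (1) holds.
\end{proof}

\subsection{Collinear curvature normals}
In Euclidean space, the next lemma reduces to \cite[Lemma~3.6]{CLO}.

\begin{lemma}\label{lem:line}
Assume that three distinct curvature normals of $N$ are collinear at a point $q$, and that one of the three indices is coupled. Then exactly two of them, say $i$ and $j$, are coupled. Moreover, $b_i=b_j=0$, and $H_i$, $H_j$ are proportional at $q$.
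\end{lemma}

\begin{proof}
Since $\rho_i(q,\cdot)$ depends affinely on $\te_i(q)$, the three functions $\rho(q,\cdot)$ satisfy a linear relation with non-zero coefficients. Each is an eigenfunction of $\sum\partial_k^2$, with eigenvalue $-b_i$ if $i$ is coupled and $0$ otherwise. So the three eigenvalues are equal.

If all three indices were coupled, the corresponding curvature normals of $M$ would be collinear by \eqref{eq:tilde} and would have the same $b_i$. This contradicts \eqref{eq:pos}. Hence one function is constant, and the eigenvalue is $0$. If two were constant, so would be the third. The last assertion follows by differentiating the relation at $t=0$.
\end{proof}

We call $U$ \emph{simple} if $K=\{k\}$ and $i\to k$ for all $i\ne k$.

\begin{corollary}\label{cor:simple}
\
\begin{enumerate}
\item If $i$ is coupled and $b_i\ne0$, then $E_i$ is parallel in $N$, and $\te_i\perp\te_j$ for all $j\ne i$.
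\item Let $M$ be locally irreducible and $k\in K$. If $b_i\neq0$ whenever $i\to k$, then $U$ is simple.
\end{enumerate}
\end{corollary}

\begin{proof}
A linked triple of $M$ avoids $K$, by Lemma~\ref{lem:grad}. So the linked triples of $M$ are those of its generating submanifolds. By (C3) and Lemma~\ref{lem:line}, a coupled index with $b_i\ne0$ belongs to none of them. Lemma~\ref{lem:split}, applied to $N$, gives (1).

In (2), each $i\to k$ is of type (b), so $H_i\in E_k$. If the class $\{k\}\cup\{i:i\to k\}$ omitted an index, Lemma~\ref{lem:split} would make $U$ reducible.
\end{proof}

\section{Inner products of coupled curvature normals}\label{sec:inner}

The first lemma passes from generic sets to all of $M$.

\begin{lemma}\label{lem:global}
Let $M^n$, $n\ge2$, be connected and locally irreducible, with curvature normals that are not parallel.
\begin{enumerate}
\item Some generic set has $K\neq\emptyset$.
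\item Assume that every generic set with $K\ne\emptyset$ is simple. Then all generic sets are simple. The largest eigenvalue of $B$ has multiplicity one, and the corresponding curvature normal $\eta$ satisfies $A_\eta=B$ on all of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a generic set with $K=\emptyset$ the curvature normals are parallel, since otherwise a curve would split off by Proposition~\ref{prop:structure}. Suppose that all generic sets are of this kind. Then, for every local parallel normal field $\xi$, the traces of the powers of $A_\xi$ have zero differential on a dense set. So they are constant, contrary to the hypothesis. This proves (1).

In (2), there is a simple set. On it, Lemma~\ref{lem:arrow} shows that $b_k$ is the largest eigenvalue of $B$ and has multiplicity one. As the eigenvalues are constant, $\eta$ is a smooth field on $M$. The smooth function $\operatorname{tr}(A_\eta-B)^2$ vanishes on simple sets, by Lemma~\ref{lem:arrow}(1), and is constant on each generic set with $K=\emptyset$. Its differential vanishes on a dense set, so the function is identically zero.

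Thus every curvature normal satisfies $\ip xx=\ip x\eta$, and no three are collinear. Since $g\ge2$, a generic set with $K=\emptyset$ would be reducible by Lemma~\ref{lem:split}.
\end{proof}

The second lemma extends \cite[Lemma~4.2]{CLO}.

\begin{lemma}\label{lem:nonconst}
If $i\to k$ and $j\to k$ with $i\ne j$, then $\ip{\eta_i}{\eta_j}$ is not constant on $U$.
\end{lemma}

\begin{proof}
Put $\mu_i=\ip{H_i}{X_k}=-\partial_k\rho_i/\rho_i\neq0$. Then $\partial_k\mu_i=\mu_i^2+b_i$, and likewise for $j$. If $\lambda=\ip{\eta_i}{\eta_j}$ is constant, differentiation along $X_k$ gives
\[
\mu_i(\lambda-b_j)+\mu_j(\lambda-b_i)=0 .
\]
The two coefficients have negative sum, by \eqref{eq:pos}. Hence $\mu_j=c\mu_i$ for a constant $c\ne0,1$. Differentiating again, we get $c(\mu_i^2+b_i)=c^2\mu_i^2+b_j$. So $\mu_i$ and $\mu_j$ are constant, $b_i=-\mu_i^2$ and $b_j=-\mu_j^2$. Both indices are then of type (b). The vectors $\te_i,\te_j$ are null by \eqref{eq:tilde} and orthogonal by Corollary~\ref{cor:simple}(1). This contradicts \eqref{eq:pos} for $N$.
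\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:all}}
Necessity is Proposition~\ref{prop:structure}, and Lemma~\ref{lem:arrow}(2) excludes type (c) in Euclidean space. Conversely, in each of the three types, $b_i\rho_i^2+\sum_k(\partial_k\rho_i)^2$ is independent of $t$ and equals $\ip{\te_i}{\te_i}$ at $t=0$. By \eqref{eq:energy}, $\ip{\eta_i}{\eta_i}=b_i$. So the traces of the powers of $B$ are locally constant on an open dense set, and hence constant. \qed

\subsection{Proof of Theorem~\ref{thm:E}}
By Lemma~\ref{lem:arrow}(2) and Corollary~\ref{cor:simple}(2), the assumption of Lemma~\ref{lem:global}(2) holds. Let $\eta$ be as in that lemma, let $\kappa=|\eta|$, and let $X$ be a local unit field spanning its eigendistribution. On a generic set, put $\mu_i=\ip{H_i}X$ for the other curvature normals. By \eqref{eq:mu}, \eqref{eq:tilde} and Corollary~\ref{cor:simple}(1),
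\begin{equation}\label{eq:sep}
0<b_i<\kappa^2,\qquad
\mu_i=\frac{\ip{\eta_i}{\nabla^\perp_X\eta}}{\kappa^2-b_i},\qquad
\ip{\eta_i}{\eta_j}=-\mu_i\mu_j\quad(i\ne j).
\end{equation}

\emph{The number $g$ is constant.} Let $x\in M$. Suppose that, along a sequence of points of generic sets tending to $x$, two distinct curvature normals have the same limit. They eventually have the same squared length $b\in(0,\kappa^2)$. By \eqref{eq:sep}, $\mu_i$ and $\mu_j$ have a common limit $\mu$, and $b=-\mu^2$. This is impossible. So the distances between distinct curvature normals have a positive lower bound on the generic sets near $x$. By density and continuity, the bound holds on a neighborhood of $x$. Hence $g$ is constant near $x$.

\emph{The parametrization.} All $E_i$ are now smooth near $x$. By density, $X$ is locally a gradient, $\nabla_YX=-\mu_iY$ on $E_i$, and each $E_i\perp X$ is parallel in the integral manifold $N$ of $X^\perp$ through $x$. So $M$ is locally a tube, given by one curve $\gamma$, over
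\[
N=N_1\times\dots\times N_s\subset\R^{n_1}\times\dots\times\R^{n_s}\times\R^d .
\]
Here $N_i$ is full in $\R^{n_i}$ and has the single curvature normal $\te_i$. Correspondingly, $V=V_1\oplus\dots\oplus V_s\oplus\R^d$ and $\gamma=(\gamma^1,\dots,\gamma^s,\delta)$.

The values of $\te_i$ span $V_i$, because a parallel normal field orthogonal to all of them is a constant vector normal to $N_i$. If $\dim N_i\ge2$, then $\te_i$ is parallel by (C1), so $N_i$ has rank one.

Put $a_i=\sqrt{b_i}$. From $A_\eta=B$ and \eqref{eq:der} we obtain $\rho_i''=-a_i^2\rho_i$, that is,
\[
\ip{\te_i(q)}{(\gamma^i)''+a_i^2\gamma^i}=a_i^2\qquad\text{for all } q,t.
\]
Hence $(\gamma^i)''+a_i^2\gamma^i=a_i^2z_i$ for a fixed $z_i\in V_i$, whose shape operator on $N_i$ is the identity. The point $q_i+z_i(q_i)$ is therefore constant, and we take it as the origin of $\R^{n_i}$. Then $N_i$ lies in a sphere centred at the origin, and $y=q_i+\gamma^i(t)_{q_i}$ solves $y''=-a_i^2y$. This gives \eqref{eq:model} with $\xi_i=(\gamma^i)'(0)$. By \eqref{eq:energy} at $t=0$, $(N_i,\xi_i)$ is an $a_i$-pair.

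\emph{The converse.} The map \eqref{eq:model} is a tube with $r=1$ and
\[
\rho_i=\cos(a_it)-\ip{\te_i}{\xi_i}\frac{\sin(a_it)}{a_i}.
\]
Put $\eta=\gamma''$ and $\mu_i=-\rho_i'/\rho_i$. Lemma~\ref{lem:tube} gives
\[
|\eta_i|^2=\ip{\eta_i}\eta=a_i^2<\kappa^2,\qquad \nabla^\perp_{\partial_t}\eta_i=\mu_i(\eta_i-\eta).
\]
Differentiating $\ip{\eta_i}\eta$, and using $\te_i\perp\te_j$, we recover \eqref{eq:sep}. As above, this shows that the $\eta_i$ are distinct. They are not parallel, since the zeros of $\mu_i(q,\cdot)$ are isolated. Finally, no curvature normal is orthogonal to $\eta$, so no open subset is a product. \qed

\subsection{Proof of Theorem~\ref{thm:gen}}
Let $p_i$ be the position field of $N_i$, and fix $\kappa>\max a_i$. Put
\[
y_i(t)=\cos(a_it)\,p_i+\frac{\sin(a_it)}{a_i}\,\xi_i,\qquad
u=1-\sum|y_i'|^2,\qquad v=\kappa^2-\sum|y_i''|^2 .
\]
Since $p_i$ and $\xi_i$ are parallel, $u$ and $v$ are analytic functions of $t$ alone. The conditions on $\delta$ are $|\delta'|^2=u$ and $|\delta''|^2=v$. The following criterion refines \cite[Remark~6.2]{CLO}.

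\begin{lemma}\label{lem:delta}
A smooth solution $\delta$ exists near $0$, for some $d$, if and only if on a punctured neighborhood of $0$ the function $u$ is positive and
\[
\Theta=\frac{4uv-(u')^2}{4u^2}
\]
is bounded and non-negative. One can then take $d=2$.
\end{lemma}

\begin{proof}
Assume that $\delta$ exists. If $u\equiv0$, then $v\equiv0$, and both identities hold on $\R$. The mean value of $|y_i''|^2$ over $\R$ is $a_i^2$ times that of $|y_i'|^2$. This gives $\kappa\le\max a_i$, a contradiction.

So $u=w^2$ near $0$, with $w$ analytic and not identically zero. The function $\delta'$ vanishes at $0$ to the same order as $w$, and hence $e=\delta'/w$ extends to a smooth unit vector. Then $v=(w')^2+w^2|e'|^2$, that is, $\Theta=|e'|^2$.

Conversely, under the stated conditions $u$ and $\Theta$ are analytic and non-negative near $0$. Write $u=w^2$ and $\Theta=(\theta')^2$ with $w,\theta$ analytic, and take $\delta'=w(\cos\theta,\sin\theta)$.
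\end{proof}

Now $u(0)=1-\sum|\xi_i|^2$. If this is positive, then $\Theta(0)>0$ for large $\kappa$, which gives (1). If it is negative, there is no solution, which gives (2). For the generating hypersurface $t=t_0$, the fields $\xi_i$ are replaced by $y_i'(t_0)$. Since the zeros of $u$ are isolated, (3) follows. \qed

\subsection{Proof of Theorem~\ref{thm:ADE}}
Let $\te_i$, $i\in J$, be the curvature normals of $N$ that belong to $L$. They are parallel, since otherwise a curve would split off from $L$, as in the proof of Proposition~\ref{prop:structure}. So Theorem~\ref{thm:known} applies to $L$. In particular, these vectors are non-zero and span a Euclidean subspace $V'$ of $V$.

By Lemma~\ref{lem:split} and (C3), each $\te_i$, $i\in J$, belongs to a collinear triple. By Lemma~\ref{lem:line}, $b_i=0$ for every coupled $i\in J$. Thus $|H_i|=|\te_i|$ for these indices, and $H_i=0$ for the others.

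We claim that the $H_i$, $i\in J$, are proportional. Work at a fixed point and choose a coupled $i_0\in J$. Let $W$ be spanned by those $\te_i$, $i\in J$, for which $H_i$ is a non-zero multiple of $H_{i_0}$. Let $j\in J$, and suppose that $\te_j$ is not orthogonal to one of these generators $\te_i$, with $i\neq j$. By Theorem~\ref{thm:known}(2), the line through $\te_i$ and $\te_j$ contains a third curvature normal of $L$. By Lemma~\ref{lem:line}, it then contains two generators of $W$, so $\te_j\in W$.

Hence every curvature normal of $L$ lies in $W$ or in $W^\perp$. A collinear triple has two members in the same subspace, and so lies entirely in it. By Lemma~\ref{lem:split} and irreducibility, $W=V'$. Since $H_i$ is the orthogonal projection of $\te_i$ to the span of the $X_k$, the claim follows.

Write $H_i=\mu_iX$, where $X\in V$ is a unit vector, and let $\omega$ be the projection of $X$ to $V'$. Then $\ip{\te_i}\omega=\mu_i\in\{0,\pm|\te_i|\}$, and $\omega\ne0$. For distinct coupled $i,j\in J$, the vectors $\eta_i,\eta_j$ are null, so \eqref{eq:pos} gives
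\[
0>\ip{\eta_i}{\eta_j}=\ip{\te_i}{\te_j}-\mu_i\mu_j .
\]
By the Cauchy--Schwarz inequality, $\mu_i$ and $\mu_j$ have the same sign. So $\omega$ or $-\omega$ satisfies \eqref{eq:min}. The converse is proved in Section~\ref{sec:ADE}.

Now let $L$ be isoparametric. Its Coxeter group acts irreducibly on $V'$. Its curvature normals are $-\beta/\ip\beta p$, where $p$ is the position field and $\beta$ runs over the unit roots with $\ip\beta p>0$ (see \cite[Chapter~4]{BCO}). Condition \eqref{eq:min} says that $\ip\beta\omega\in\{0,1\}$ for all these roots.

In a plane that is not orthogonal to $\omega$, the unit vectors $\beta$ with $\ip\beta\omega\in\{0,\pm1\}$ lie on at most three lines. If the group is not of type $A$, $D$ or $E$, some plane contains at least four root lines. Then $\omega$ is orthogonal to all images of this plane under the group, and so $\omega=0$.

In types $A$, $D$ and $E$, the unit roots form a crystallographic root system. The condition then says that $\omega$ is a minuscule coweight. That is, $\omega$ takes the value $1$ on one simple root, whose coefficient in the highest root is $1$, and vanishes on the other simple roots. Such a simple root exists in every type except $E_8$ \cite[Plates I and IV--VII]{Bo}. \qed

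\subsection{Proof of Theorem~\ref{thm:complete}}
We use the following observation. If $\rho$ is smooth and positive on an interval and $b\rho^2+(\rho')^2$ is constant, then $\rho''/\rho$ is constant. Indeed, this continuous function equals $-b$ on the closure of $\{\rho'\ne0\}$, and $0$ elsewhere.

By Lemma~\ref{lem:global}(1), we can choose a generic set $U$ and $k\in K$ with $b_k$ maximal among all such choices. Let $\mathcal X$ be the set of unit tangent vectors of $M$ that span a one-dimensional eigenspace whose curvature normal has square $b_k$. Each of them extends to a smooth local field with values in $\mathcal X$. This field is geodesic: otherwise Lemma~\ref{lem:arrow}(1), on some generic set, would contradict the maximality of $b_k$.

Let $q\in U$, and let $c\colon\R\to M$ be the geodesic with $c'(0)=X_k(q)$. Let $I$ be the largest open interval containing $0$ on which $c'\in\mathcal X$. Let $N^*$ be the local integral manifold of $X_k^\perp$ through $q$. On a compact subinterval of $I$, the geodesics that leave $N^*$ near $q$ with velocity $X_k$ stay tangent to $\mathcal X$. Being flow lines of the local fields above, they define a local diffeomorphism into $M$, and $\partial_t=\operatorname{grad}t$ by the Gauss lemma. By Lemma~\ref{lem:flow}, they form a tube over $N^*$.

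The curvature normals of $N^*$ are $\eta_i+\mu_iX_k$, $i\neq k$, where $\mu_i=\ip{H_i}{X_k}$. The corresponding functions $\rho_i(t)=\rho_i(q,t)$ are positive on $I$. The square of the vector $\eta_i(t)$ given by \eqref{eq:eta} is continuous and is an eigenvalue of $B$, so it equals $b_i$. By \eqref{eq:energy}, \eqref{eq:der} and the observation, $\ip{\eta_i(t)}{\eta_k(t)}$ is constant on $I$. Hence the distances from $\eta_k$ to the other curvature normals are constant along $c|_I$. At a finite endpoint of $I$ we would still have $c'\in\mathcal X$, and $I$ could be enlarged. Therefore $I=\R$.

If $i\to k$, then $\rho_i$ is a positive non-constant solution of $\rho''=-b_i\rho$ on $\R$. This forces $b_i=-\beta^2<0$ and $\rho_i=c_1e^{\beta t}+c_2e^{-\beta t}$ with $c_1,c_2\ge0$. By Corollary~\ref{cor:simple}, $U$ is simple and the $\te_i$ are mutually orthogonal. Moreover,
\[
\ip{\te_i}{\te_i}=b_i\rho_i^2+(\rho_i')^2=-4\beta^2c_1c_2\le0 .
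\]
By \eqref{eq:pos} for $N$, there is only one such $i$. So $g=2$ on $U$, and $B$ has exactly two eigenvalues $b<b_k$, with $-1<b<0$.

On any other generic set, an element of $K$ must belong to the larger eigenvalue, so the same argument applies to it. By Lemma~\ref{lem:global}(2), all generic sets are simple, with $g=2$, and $A_\eta=B$. By density, $g=2$ everywhere.

On the universal cover, the eigendistribution of $\eta$ is spanned by a complete unit gradient field. Its flow identifies the cover with $N\times\R$, where $N$ is a level set. The stated properties follow from Lemmas~\ref{lem:flow} and~\ref{lem:tube}, the identity $A_\eta=B$, and density.

Conversely, such a tube has the metric $dt^2+\rho^2g_N$. With $\beta=\sqrt{-b}$, the inequality $\ip\te\te\le0$ gives $|\rho'(q,0)|\le\beta$. Hence $\rho\ge e^{-\beta|t|}$, and the metric is complete. \qed

\subsection{Proof of Theorem~\ref{thm:inner}}
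Every generic set has $K\ne\emptyset$, by Lemma~\ref{lem:global}(1) applied to that set. By Lemma~\ref{lem:nonconst}, for each $k\in K$ there is only one $i$ with $i\to k$. By Lemma~\ref{lem:line}, no linked triple then contains a coupled index. Label a coupled index $0$. By Lemma~\ref{lem:split}, the class $\{0\}\cup\{k:0\to k\}$ contains all indices.

Lemma~\ref{lem:arrow} gives $\ip{\eta_0}{\eta_k}=b$ and the assertions on $E_1,\dots,E_r$. They extend to $M$ by density, since $b$ is the smallest eigenvalue of $B$. If $r\ge2$, the index $0$ is of type (c). Then $b=0$, and $\ip{\eta_k}{\eta_l}=\ip{\gamma_k''}{\gamma_l''}=0$ for $k\ne l$. When the normal bundle is flat, the Gauss equation now shows that the curvature operator is $b\operatorname{Id}$. Examples with arbitrary $g$ are given in Section~\ref{sec:many}. \qed

\section{Examples}\label{sec:ex}

\subsection{Admissible curves}\label{sec:curves}
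A full spherical curve is admissible in the sense of \cite[Definition~6]{CLO} exactly when $|\te|^2-\ip\te\xi^2$ is constant for some parallel normal field with $|\xi|\le1$. Indeed, such a field becomes a unit field after adding a constant vector in one more dimension.

Let $C$ be a curve in the unit sphere $S^2$, with conormal $\nu$ and strictly monotone geodesic curvature $k$. Then $\te=-p+k\nu$, and $C$ is admissible with $\xi=\nu$. A field $\xi=x_0p+x_1\nu$ defines an $a$-pair on an arc of $C$ only if
\[
1+k^2=a^2+(x_1k-x_0)^2 .
\]
This forces $a=1$ and $\xi=\pm\nu$. The corresponding function $y_i$ has $|y_i'|\equiv1$, so $u\le0$ whatever the other factors are. By Theorem~\ref{thm:E} and Lemma~\ref{lem:delta}, \emph{$C$ is not a factor of any Euclidean generating hypersurface.}

Next let $0<\varepsilon<1$. Let $C_\varepsilon\subset S^3$ be a curve with $\te=-p+k_1\nu_1+k_2\nu_2$, where $\nu_1,\nu_2$ is a parallel orthonormal normal frame in $S^3$ and $(k_1,k_2)$ moves regularly along the ellipse
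\[
(1-\varepsilon^2)k_1^2+k_2^2=1 .
\]
Such a curve is obtained by integrating the frame equations, and its curvature is not constant. The field $\xi=x_0p+x_1\nu_1+x_2\nu_2$ defines an $a$-pair exactly when, for some $\lambda$,
\[
1+k_1^2+k_2^2-a^2-(x_1k_1+x_2k_2-x_0)^2=\lambda\big((1-\varepsilon^2)k_1^2+k_2^2-1\big)
\]
as polynomials. The largest eigenvalue of the quadratic part on the left is $1$, so $\lambda=1$. Hence $\xi=\pm\varepsilon\nu_1$ and $a^2=2$. In particular, $C_\varepsilon$ is admissible. For a product of $s$ such curves,
\[
u=1-2s\sin^2(\sqrt2\,t)-\Big(\sum\varepsilon_i^2\Big)\cos^2(\sqrt2\,t).
\]
Therefore \emph{$C_{\varepsilon_1}\times\dots\times C_{\varepsilon_s}$ is locally a Euclidean generating hypersurface if and only if $\sum\varepsilon_i^2<1$.}

\subsection{Factors of higher rank}\label{sec:ADE}
Let $e(t)$ be a curve in $S^2$ or $\Hy^2$ with speed $\sigma>0$ and geodesic curvature $k$, and let $R(t)>0$. Then
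\begin{equation}\label{eq:bend}
\ip{(Re)''}{(Re)''}=G+R^2\sigma^4k^2,
\end{equation}
where $G$ depends only on $R$, $\sigma$ and their derivatives. So, given $R$ and $\sigma$, we can choose $k$ locally to make \eqref{eq:bend} any sufficiently large constant.

We now prove the converse in Theorem~\ref{thm:ADE}. Let $L\subset\R^m$ and $\omega$ be as stated there. The submanifold $L$ lies in a sphere, which we centre at the origin, and we let $p$ be its position field. By \eqref{eq:min}, $1-t\ip{\te_i}\omega\ge1$ for $t\ge0$. So each $L_{t\omega}$, $t\geq 0$, is non-singular and again satisfies \eqref{eq:min}.

Put $R(t)=(1+|p+t\omega|^2)^{1/2}$. Since $R'(t)\to|\omega|$ as $t\to\infty$, the equation
\[
R^2\sigma^2=(R')^2+1-|\omega|^2
\]
defines a positive function $\sigma$ near any large $\tau$. Choose $e$ in $\Hy^2$ with speed $\sigma$, so that \eqref{eq:bend} is a large constant, and put
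\[
F(q,t)=\big(q+t\,\omega_q,\ R(t)e(t)\big)\in\R^m\times\mathbb L^3 .
\]
Then $\ip FF=-1$, and the $t$-curves have unit speed. Thus $F$ is a tube in $\Hy^{m+2}$ over a copy of $L_{\tau\omega}$, whose curvature normals we again denote by $\te_i$. By \eqref{eq:min}, every index is of type (a) or (c), and at least one is of type (c). By Theorem~\ref{thm:all}, the curvature normals of $F$ have constant length.

They are also distinct. Those of type (a) are the spacelike vectors $\te_i$. Those of type (c) are null, and two of them satisfy
\[
\rho_i\rho_j\ip{\eta_i}{\eta_j}=\ip{\te_i}{\te_j}-|\te_i||\te_j|<0,
\]
because distinct curvature normals of a spherical submanifold are linearly independent. The curvature normal of the $t$-curves has larger square than all the others. It follows that $K$ consists of the index of the $t$-curves, so $L_{\tau\omega}$ is a generating hypersurface.

Finally, in a local splitting of $F$, one of the two distributions would contain $\partial_t$. The other would be parallel in the irreducible submanifolds $L_{t\omega}$, and so equal to $\partial_t^\perp$. But $\partial_t$ is not parallel, since some $\rho_i$ is not constant. Hence $F$ is locally irreducible. \qed

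\medskip

For instance, Cartan's isoparametric hypersurface in $S^4$, of type $A_2$, gives a four-dimensional example in $\Hy^7$.

\subsection{Tubes with several parameters}\label{sec:many}
By \eqref{eq:bend}, near $t=0$ there is a unit-speed curve of constant curvature in $S^3$ of the form $c(t)=\big(t/2,\sqrt{1-t^2/4}\,e(t)\big)$. Let $e_1$ be the first basis vector of $\R^4$. In $\mathbb L^{4r+1}$, with timelike first coordinate, put
\[
\Gamma(t)=\big(\sqrt{r+1},c(t_1),\dots,c(t_r)\big),\qquad
w=\Big(-\sqrt3,\tfrac2{\sqrt r}e_1,\dots,\tfrac2{\sqrt r}e_1\Big).
\]
Then $\ip\Gamma\Gamma=-1$ and $\ip ww=1$. The function
\[
h=\ip\Gamma w=\sqrt{3(r+1)}+\tfrac1{\sqrt r}\sum t_k
\]
is affine, with unit gradient. Add one spacelike dimension, let $\theta$ run over the unit circle of $\R w\oplus\R$, and define
\[
F(\theta,t)=\Gamma(t)-h(t)w+h(t)\theta\in\Hy^{4r+1}.
\]
This is locally a tube over a circle of radius $h(0)$, with $\rho_0=h/h(0)$ and $b_0=0$. Its curvature normals are the spacelike vectors $\partial_k^2\Gamma$ and a null vector $\eta_0$. They are mutually orthogonal, so their inner products are constant and $g=r+1$. All eigendistributions are one-dimensional, so the normal bundle is flat. Since $0\to k$ for all $k$, no proper sum of eigendistributions is parallel, and $F$ is locally irreducible. This completes the proof of Theorem~\ref{thm:inner}, and shows that every $r$ is needed in Theorem~\ref{thm:all}.

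\subsection{A complete example}
The following example, for which we claim no novelty (compare \cite[Section~5]{DO}), shows that Theorem~\ref{thm:complete} is not empty. In the half-space model $\R^{n-1}\times\mathbb C\times\R_{>0}$, consider the points $(x,e^{(1+\mathrm i)t},e^t)$. They form an orbit of a group of isometries. So this submanifold is complete and has curvature normals of constant length. Its metric $e^{-2t}dx^2+3\,dt^2$ has curvature $-1/3$, and hence it is locally irreducible. It is not umbilical, and by symmetry its eigendistributions are the $x$-directions and the $t$-direction. The first of these is not autoparallel, so the curvature normals are not parallel.

\end{document}
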